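\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Rn{\mathbb R^n}
\def\eps{\varepsilon}
\def\dvg{{\rm div}}

\begin{document}

\title[Failure of the Kohler-Jobin inequality]{Failure of the Kohler-Jobin inequality for clamped plates and polyharmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the ball has the least principal eigenvalue among domains of given torsional rigidity when the Laplacian is replaced by $(-\Delta)^m$ with Dirichlet conditions. The answer is negative for every $m\ge2$ and in every dimension $n\ge2$, even among smooth domains that are diffeomorphic to a ball and arbitrarily close to it. The same holds for the subcritical Sobolev constants and for the buckling load. An explicit plate in the plane violates the inequality by more than $15\%$.
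\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded open set, and let $m\ge1$ be an integer. The principal Dirichlet eigenvalue of $(-\Delta)^m$ and the corresponding torsional rigidity are
\begin{equation}\label{1.1}
\lambda(\Omega)=\inf_{u\in H^m_0(\Omega)\setminus\{0\}}\frac{\|u\|^2}{\int u^2\,dx},\qquad
T(\Omega)=\sup_{u\in H^m_0(\Omega)\setminus\{0\}}\frac{\big(\int u\,dx\big)^2}{\|u\|^2}.
\end{equation}
Throughout, $\|u\|^2=a(u,u)$ and $a(u,v)=\int D^mu\cdot D^mv\,dx$, where $D^mu$ is the full tensor of derivatives of order $m$. Elements of $H^m_0(\Omega)$ are extended by zero. We write $B_\rho=\{|x|<\rho\}$, $B=B_1$, and $S=\partial B$.

For $m=1$, the Kohler-Jobin inequality states that
\begin{equation}\label{1.2}
\lambda(\Omega)\,T(\Omega)^{\frac{2m}{n+2m}}\ \ge\ \lambda(B)\,T(B)^{\frac{2m}{n+2m}}.
\end{equation}
The product is invariant under dilations, so (\ref{1.2}) means that balls minimize $\lambda$ when $T$ is prescribed. It was conjectured by G.~P\'olya and G.~Szeg\H o \cite{PS} and proved by M.-T.~Kohler-Jobin \cite{KJ}. L.~Brasco \cite{Br} extended her rearrangement to the $p$-Laplacian and to general Sobolev constants. Together with the Saint-Venant inequality (balls maximize $T$ at given volume), (\ref{1.2}) implies the Faber--Krahn inequality.

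For $m=2$, the number $\lambda(\Omega)$ is the fundamental tone of a clamped plate, and $T(\Omega)$ is the integral of its deflection under a uniform load. Both inequalities at given volume have analogs in this case. Rayleigh's conjecture that balls minimize $\lambda$ was proved by N.~Nadirashvili \cite{Na} for $n=2$ and by M.~Ashbaugh and R.~Benguria \cite{AB} for $n=2,3$. Higher dimensions are treated in the recent preprints \cite{Su,DSZ,R6}. M.~Ashbaugh, D.~Bucur, R.~Laugesen, and R.~Leylekian \cite{ABLL} proved that balls maximize $T$ in every dimension. This leaves the question whether (\ref{1.2}) holds for plates. If it did, Rayleigh's inequality would follow from \cite{ABLL} for all $n$. We do not know of a formal conjecture in print, or of an earlier answer for any $m\ge2$, $n\ge 2$.

In this paper, we prove that (\ref{1.2}) is {\em false for all $m\ge2$ and $n\ge2$}. More precisely, for every $\eta\in(0,1)$ there is a smooth domain $\Omega$, diffeomorphic to a ball, such that
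\begin{equation}\label{1.3}
B_{1-\eta}\subset\Omega\subset B_{1+\eta},\qquad T(\Omega)=T(B),
\end{equation}
and $\lambda(\Omega)<\lambda(B)$.

We work with the compliance of a load $f\in L^\infty(\Rn)$,
\begin{equation}\label{1.4}
T_f(\Omega)=\sup_{u\in H^m_0(\Omega)\setminus\{0\}}\frac{\big(\int fu\,dx\big)^2}{\|u\|^2}.
\end{equation}
Thus $T=T_1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{1.5}
\lambda(\Omega)\,T_f(\Omega)\le\int f^2\,dx.
\end{equation}
Equality holds in (\ref{1.5}) if $f$ is a principal eigenfunction of $\Omega$. Hence it is enough to find a domain with the same $T$ as the ball and with a larger compliance under the principal eigenfunction of the ball.

There are two ways to make a clamped ball more compliant. One can enlarge it, or one can loosen its edge so that it behaves like an elastic hinge. For the same gain in $T$, the hinge gains more under a load concentrated toward the center. The main point is that for $m\ge2$ a hinge can be imitated, with sufficient accuracy, by a domain whose whole boundary is clamped.

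Section 2 does this in the plane by a ring of pins, where everything can be computed explicitly. Section 3 deals with all $m$ and $n$ without changing the topology of the ball. There we attach many small pockets through still smaller windows. Such domains resemble the ``rooms and passages'' going back to \cite{CH}. The influence of fine boundary structure on higher order problems was studied, for other boundary conditions, by J.~Arrieta and P.~Lamberti \cite{ArL}. Our estimate near a window uses the compactness method of M.~Avellaneda and F.-H.~Lin \cite{AvL}. Section 4 applies the result to $\lambda$, to the Sobolev constants, and to the buckling load.

\section{A counterexample for pinned circular plates}

We start with the simplest case $m=n=2$. Here $T(B)=\pi/192$ and $\lambda(B)=k^4>104.3$, where $k=3.1962\ldots$ is the first positive zero of $J_0I_1+I_0J_1$.

\begin{Proposition}\label{pins}
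Let $m=n=2$, and let $\Omega_N$ be the disk $B_{\sqrt3}$ with $N$ equally spaced points of the unit circle removed. Then, for all large $N$,
$$
\lambda(\Omega_N)\,T(\Omega_N)^{2/3}<0.85\,\lambda(B)\,T(B)^{2/3}.
$$
\end{Proposition}

\begin{proof}
In the plane, the value of an $H^2$ function at a point is well defined, while points have zero $H^1$ capacity. Therefore $H^2_0(\Omega_N)$ consists of the functions in $H^2_0(B_{\sqrt3})$ that vanish at the $N$ points (see \cite[Ch.~9]{AH}). It contains the space
$$
H=\{u\in H^2_0(B_{\sqrt3}):\ u|_S=0\}.
$$
Let $T_f^H$ be the supremum (\ref{1.4}) taken over $H$. Then $T_f(\Omega_N)\ge T^H_f$. A bounded sequence $u_N\in H^2_0(\Omega_N)$ has a subsequence converging weakly in $H^2$ and uniformly, and the limit lies in $H$. It follows that $T(\Omega_N)\to T_1^H$.

If $f$ is radial, the supremum $T^H_f$ is attained at a radial function $u(x)=U(|x|^2)$. The map $u\mapsto\phi=U''$ identifies the radial part of $H^2_0(B_{\sqrt3})$ with $L^2((0,3);t^2dt)$. Denote the scalar product of the latter space by $(\cdot,\cdot)$, and regard $f$ as a function of $t=|x|^2$. Integration by parts gives
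$$
\|u\|^2=16\pi(\phi,\phi),\qquad \int fu\,dx=\frac\pi2(\phi,p),\qquad U(1)=(\phi,z),
$$
where
$$
p(t)=\frac2{t^2}\int_0^tf(s)(t-s)\,ds,\qquad z(t)=\frac{(t-1)_+}{t^2}.
$$
Consequently,
\begin{equation}\label{2.1}
T^H_f=\frac\pi{64}\Big((p,p)-\frac{(p,z)^2}{(z,z)}\Big),\qquad (z,z)=\frac83-2\ln3.
\end{equation}

For $f=1$ we have $p=1$, $(p,p)=9$, and $(p,z)=2$. Hence
$$
T_1^H<0.4793\cdot\frac\pi{64}<1.438\,T(B).
$$
For $f=(1-t)_+$ we have $p=1-\frac t3$ on $(0,1)$ and $p=\frac1t-\frac1{3t^2}$ on $(1,3)$, so that
$$
(p,p)=\frac{611}{270}-\frac23\ln3,\qquad (p,z)=\frac{20}9-\frac43\ln3,\qquad T_f^H>0.3085\cdot\frac\pi{64}.
$$
Since $\int f^2dx=\pi/3$, (\ref{1.5}) yields $\lambda(\Omega_N)<69.2$. It remains to note that $\frac{69.2}{104.3}\cdot1.438^{2/3}<0.846$.
\end{proof}

\section{Counterexamples for balls with pockets}

From now on $m\ge2$ and $n\ge2$ are arbitrary. The letters $c$ and $C$ denote positive constants that depend only on $m$, $n$, and, in Theorem \ref{main}, on the load $f$. For continuous linear functionals $F,G$ on $H^m_0(\Omega)$, we denote by $\langle F,G\rangle_\Omega$ the scalar product of their Riesz representatives with respect to $a$, and by $\|F\|_\Omega$ the corresponding norm.

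\subsection{Domains containing the unit ball}

Let $g\in L^\infty(\Rn)$ be radial, and let $w_g\in H^m_0(B)$ solve $(-\Delta)^mw_g=g$ in $B$. Put
$$
\ell_g(\varphi)=\int g\varphi\,dx-a(w_g,\varphi).
$$
This functional vanishes on $H^m_0(B)$. Therefore, by orthogonal decomposition,
\begin{equation}\label{3.1}
T_g(\Omega)=T_g(B)+\|\ell_g\|_\Omega^2\qquad\mbox{whenever }B\subset\Omega.
\end{equation}
Let $\omega(x)$ be the multiple of $(1-|x|^2)_+^{m-1}$ with integral one. We set
$$
\gamma_g(\rho)=\int g(\rho x)\,\omega(x)\,dx,\qquad
G_k(\varphi)=\int_S\partial_r^{m-k}\varphi\,ds,\quad k=1,\dots,m.
$$
Note that $\gamma_1\equiv1$.

\begin{Proposition}\label{ball}
Let $g\in L^\infty(\Rn)$ be radial.

{\bf 1}. If $B\subset\Omega\subset B_{1+h}$ and $h\le1$, then $\|G_k\|_\Omega\le Ch^{k-1/2}$ and
\begin{equation}\label{3.2}
\ell_g=\kappa\,\gamma_g(1)\,G_1+b_g\,G_2+e_g,
\end{equation}
where $\kappa\ne0$ depends only on $m$ and $n$, and
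$$
|b_g|\le C\|g\|_\infty,\qquad \|e_g\|_\Omega\le C\|g\|_\infty h^{5/2}.
$$

{\bf 2}. For $1\le R\le2$,
\begin{equation}\label{3.3}
T_g(B_R)-T_g(B)=\int_1^R\gamma_g(\rho)^2\,dT(B_\rho).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\varphi\in C_0^\infty(\Omega)$. Apply Taylor's formula along rays, starting from $|x|=1+h$, and then the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{3.4}
|G_k(\varphi)|\le Ch^{k-1/2}\|\varphi\|,\qquad \int_{|x|>1}|\varphi|\,dx\le Ch^{m+1/2}\|\varphi\|.
\end{equation}
Let $\overline\varphi(x)=\Phi(|x|^2)$ be the spherical mean of $\varphi$, and put
$$
P(x)=\sum_{j=0}^{m-1}\frac{\Phi^{(j)}(1)}{j!}\,(|x|^2-1)^j.
$$
Then $(\overline\varphi-P)|_B\in H^m_0(B)$. Also $a(w_g,P)=0$, because $P$ has degree less than $2m$. Since $w_g$ is radial,
$$
a(w_g,\varphi)=a(w_g,\overline\varphi-P)=\int_Bg\,(\varphi-P)\,dx,
$$
and therefore
$$
\ell_g(\varphi)=\int_{|x|>1}g\varphi\,dx+\sum_{j=0}^{m-1}\frac{\Phi^{(j)}(1)}{j!}\int_Bg\,(|x|^2-1)^j\,dx.
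$$
The number $\Phi^{(j)}(1)$ equals $2^{-j}|S|^{-1}G_{m-j}(\varphi)$ plus a fixed linear combination of the $G_k(\varphi)$ with $k>m-j$. Thus $G_1$ occurs only in the term $j=m-1$, and its coefficient is a fixed nonzero multiple of $\gamma_g(1)$. We collect in $e_g$ the integral over $\{|x|>1\}$ and the multiples of $G_k$ with $k\ge3$. As $m\ge2$, the first statement follows from (\ref{3.4}).

For $\Omega=B_{1+h}$, the first statement gives $\|\ell_1\|_\Omega=O(h^{1/2})$ and $\|\ell_g-\gamma_g(1)\ell_1\|_\Omega=O(h^{3/2})$. By (\ref{3.1}) and a dilation,
$$
T_g(B_{\rho(1+h)})-T_g(B_\rho)=\gamma_g(\rho)^2\big(T(B_{\rho(1+h)})-T(B_\rho)\big)+O(h^2)
$$
uniformly in $\rho\in[1,2]$. The function $\gamma_g$ is continuous and $T(B_\rho)=\rho^{n+2m}T(B)$. Summation over fine partitions of $[1,R]$ proves (\ref{3.3}).
\end{proof}

Formula (\ref{3.3}) is Hadamard's variational formula for concentric balls. The advantage of a hinge over an enlarged ball will be of order $\|G_1\|^4_\Omega$. So we need a domain for which $\langle G_1,G_2\rangle_\Omega$ is much smaller than this quantity.

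\subsection{Estimates for a single pocket}

For $y=(y',y_n)$ near the origin, let
$$
\Psi(y)=(1+y_n)\big(y',\sqrt{1-|y'|^2}\,\big).
$$
In these coordinates $y_n=r-1$ and $\partial_{y_n}=\partial_r$; moreover, $D\Psi(0)=I$. For $0<\delta\le\frac12$ put
$$
Q=\{|y|<1\},\qquad \Sigma_\delta=\{y_n=0,\ \delta\le|y'|\le1\},\qquad Q_\delta=Q\setminus\Sigma_\delta.
$$
Thus $Q_\delta$ consists of two half-balls joined through a window of radius $\delta$. Let $X_\delta$ be the closure in $H^m(Q)$ of the functions in $C^\infty(\overline Q)$ that vanish near $\Sigma_\delta$. Then $X_\delta\subset X_{1/2}$. The space $X_{1/2}$ contains no nonzero polynomial of degree less than $m$, so
\begin{equation}\label{3.5}
\|\psi\|_{H^m(Q)}\le C\|D^m\psi\|_{L^2(Q)},\qquad \psi\in X_{1/2}.
\end{equation}

For small $\eps>0$, the substitution $\psi(y)=\varphi(\Psi(\eps y))$ defines a symmetric form $a_\eps$ on $H^m(Q)$ by
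$$
\int_{\Psi(\eps Q)}|D^m\varphi|^2dx=\eps^{n-2m}a_\eps(\psi,\psi).
$$
Let $a_0(\psi,\chi)=\int_QD^m\psi\cdot D^m\chi\,dy$. By the chain rule and (\ref{3.5}),
\begin{equation}\label{3.6}
|a_\eps(\psi,\chi)-a_0(\psi,\chi)|\le C\eps\,\|D^m\psi\|_{L^2(Q)}\|D^m\chi\|_{L^2(Q)}
\end{equation}
for all $\psi,\chi\in X_{1/2}$.

\begin{Proposition}\label{decay}
There are $\eps_0,\delta_0>0$ with the following property. Let $\eps\le\eps_0$, $\delta\le\delta_0$, and
\begin{equation}\label{3.7}
\psi\in X_\delta,\qquad a_\eps(\psi,\chi)=0\quad\mbox{for all }\chi\in H^m_0(Q_\delta).
\end{equation}
Then
$$
\int_{2\delta Q}|D^m\psi|^2dy\le C\delta^{\,n-1/2}\int_Q|D^m\psi|^2dy.
$$
\end{Proposition}

\begin{proof}
We claim that for some $\theta\in(0,\frac14)$ and all sufficiently small $\eps$ and $\delta$, (\ref{3.7}) implies
\begin{equation}\label{3.8}
\int_{\theta Q}|D^m\psi|^2dy\le\theta^{\,n-1/2}\int_Q|D^m\psi|^2dy.
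\end{equation}
Suppose that this fails for a given $\theta$. Then there are $\eps_j,\delta_j\to0$ and solutions $\psi_j$ that violate (\ref{3.8}) and satisfy $a_0(\psi_j,\psi_j)=1$. By (\ref{3.5}), we may assume that $\psi_j\to\psi$ weakly in $H^m(Q)$ and strongly in $H^{m-1}(Q)$.

In each open half-ball, $\Delta^m\psi=0$ by (\ref{3.6}). The derivatives of $\psi$ of order less than $m$ have zero trace on $\{y_n=0\}$. Boundary regularity for the Dirichlet problem \cite{ADN} shows that $|D^m\psi|\le C$ almost everywhere in $\frac12Q$.

Take $\zeta\in C_0^\infty(2\theta Q)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\theta Q$. The commutator $Lv=D^m(\zeta v)-\zeta D^mv$ has order $m-1$. We test (\ref{3.7}) with $\zeta\psi_j\in H^m_0(Q_{\delta_j})$ and obtain
$$
\int\zeta|D^m\psi_j|^2=-\int D^m\psi_j\cdot L\psi_j+o(1)\ \longrightarrow\ -\int D^m\psi\cdot L\psi=\int\zeta|D^m\psi|^2.
$$
The last equality holds because $\zeta\psi$ belongs to $H^m_0$ of each half-ball. Hence $\theta^{n-1/2}\le C\theta^n$ with $C$ independent of $\theta$. This is impossible for small $\theta$, which proves the claim.

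Fix such a $\theta$ and corresponding thresholds $\eps_0$ and $\delta_0\le\theta/2$. If $\delta/\delta_0\le\rho\le1$, then $\psi(\rho\,\cdot)$ satisfies (\ref{3.7}) with the parameters $\rho\eps$ and $\delta/\rho$. So (\ref{3.8}) can be applied $k$ times, where $k$ is the largest integer with $\theta^{k-1}\ge\delta/\delta_0$. Since $2\delta\le\theta^k<\delta/\delta_0$, the required estimate follows.
\end{proof}

\subsection{The ball with many pockets}

Choose rotations $O_1,\dots,O_N$ of $\Rn$ such that the sets $O_i\Psi(\eps Q)$ are pairwise disjoint and $c\eps^{1-n}\le N\le C\eps^{1-n}$. Define
\begin{equation}\label{3.9}
\Omega_{\eps,\delta}=B\cup\bigcup_{i=1}^NO_i\Psi(\eps Q_\delta)\subset B_{1+\eps}.
\end{equation}

\begin{Proposition}\label{pockets}
Let $\Omega=\Omega_{\eps,\delta}$, where $\eps$ and $\delta$ are sufficiently small.

{\bf 1}. We have
\begin{equation}\label{3.10}
\|G_1\|_\Omega^2\ge c\,\eps\delta^n,\qquad |\langle G_1,G_2\rangle_\Omega|\le C\eps^2\big(\delta^{2n+1/2}+\eps\big).
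\end{equation}

{\bf 2}. Every compact set $K\subset\Omega$ lies in a subdomain of $\Omega$ that is the image of a ball under a $C^\infty$ diffeomorphism of $\Rn$.
\end{Proposition}

\begin{proof}
For $\varphi\in H^m_0(\Omega)$, put $\psi_i(y)=\varphi(O_i\Psi(\eps y))$, so that $\psi_i\in X_\delta$. The derivatives of $\varphi$ of order less than $m$ vanish on $S$ outside the windows. Hence, for $k=1,2$,
\begin{equation}\label{3.11}
G_k(\varphi)=\eps^{n-1-m+k}\sum_{i=1}^Ng_k^\eps(\psi_i),\qquad
g_k^\eps(\psi)=\int\limits_{|y'|<\delta}\frac{\partial_{y_n}^{m-k}\psi(y',0)}{\sqrt{1-\eps^2|y'|^2}}\,dy'.
\end{equation}
If $\psi\in X_\delta$, then $\psi(2\delta\,\cdot)\in X_{1/2}$. By (\ref{3.5}) and the trace theorem,
\begin{equation}\label{3.12}
|g^\eps_k(\psi)|\le C\delta^{\,n/2+k-1}\|D^m\psi\|_{L^2(2\delta Q)}.
\end{equation}

Let $H'$ be the sum of the mutually orthogonal spaces $H^m_0(O_i\Psi(\eps Q_\delta))$, and let $H''$ be its orthogonal complement in $H^m_0(\Omega)$. The scalar product of two functionals is the sum of the scalar products $\langle\cdot,\cdot\rangle'$ and $\langle\cdot,\cdot\rangle''$ of their restrictions to these subspaces.

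First, we consider $H'$. Let $\langle\cdot,\cdot\rangle_\eps$ be the scalar product of functionals on $H^m_0(Q_\delta)$ induced by $a_\eps$. Then (\ref{3.11}) gives
$$
\langle G_k,G_l\rangle'=N\eps^{\,n-2+k+l}\,\langle g_k^\eps,g_l^\eps\rangle_\eps.
$$
Fix $\chi\in C_0^\infty(Q)$ such that $\partial_{y_n}^{m-1}\chi(y',0)$ is nonnegative and not identically zero. The function $\psi=\delta^m\chi(\cdot/\delta)$ belongs to $H^m_0(Q_\delta)$ and satisfies $g_1^\eps(\psi)\ge c\delta^n$ and $a_\eps(\psi,\psi)\le C\delta^n$. So $\langle g_1^\eps,g_1^\eps\rangle_\eps\ge c\delta^n$, which proves the first inequality in (\ref{3.10}).

The reflection $y_n\mapsto-y_n$ preserves $Q_\delta$ and $a_0$, and it multiplies $g_k^0$ by $(-1)^{m-k}$. Therefore $\langle g_1^0,g_2^0\rangle_0=0$. The norms of $g_k^0$ and $g_k^\eps-g_k^0$ are at most $C$ and $C\eps$, respectively. Together with (\ref{3.6}), this gives $|\langle g_1^\eps,g_2^\eps\rangle_\eps|\le C\eps$, and so
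$$
|\langle G_1,G_2\rangle'|\le C\eps^3.
$$

Next, let $\varphi\in H''$. Then every $\psi_i$ satisfies (\ref{3.7}), and
$$
\sum_i\|D^m\psi_i\|_{L^2(Q)}\le CN^{1/2}\eps^{\,m-n/2}\|\varphi\|.
$$
We combine this with (\ref{3.11}), (\ref{3.12}), and Proposition \ref{decay}, and find that
$$
|G_k(\varphi)|\le C\eps^{\,k-1/2}\delta^{\,n+k-5/4}\|\varphi\|,\qquad k=1,2.
$$
Thus $|\langle G_1,G_2\rangle''|\le C\eps^2\delta^{2n+1/2}$, and (\ref{3.10}) is proved.

For the second statement, we work in the coordinates $y$ of each cell. The part $K^+$ of $K$ that lies in this cell and outside $B$ is a compact subset of $Q_\delta$. Since $Q_\delta$ is star-shaped with respect to the origin, there is $\zeta\in C_0^\infty(Q_\delta)$ equal to one on all segments joining $0$ to $K^+$. The flow of the field $-\zeta(y)y$ preserves the sign of $y_n$ and brings $K^+$ into $\frac\delta4Q$ in finite time. We then apply, for time $\delta/2$, the flow of $-\zeta_1e_n$, where $0\le\zeta_1\in C_0^\infty(\delta Q)$ and $\zeta_1=1$ on $\frac{3\delta}4Q$. It does not increase $y_n$, and it moves $\frac\delta4Q$ into $\{y_n<0\}$.

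Doing this in all cells, we obtain a diffeomorphism of $\Rn$ that preserves $\Omega$ and maps $K$ into some $B_\rho$ with $\rho<1$. The preimage of $B_\rho$ is the required subdomain.
\end{proof}

\begin{Theorem}\label{main}
Let $m\ge2$ and $n\ge2$. Let $f$ be a bounded radial function that vanishes outside $B$. Assume that in $B$ it is nonincreasing in $|x|$ and not almost everywhere constant, and that
\begin{equation}\label{3.13}
\int_Bf\,(1-|x|^2)^{m-1}dx>0.
\end{equation}
Then for every $\eta\in(0,1)$ there is a domain $\Omega$, the image of a ball under a $C^\infty$ diffeomorphism of $\Rn$, that satisfies (\ref{1.3}) and
$$
T_f(\Omega)>T_f(B).
$$
\end{Theorem}

\begin{proof}
By (\ref{3.13}), $\gamma_f(1)>0$. Since $m\ge2$, the function $\omega$ is Lipschitz on $\Rn$. Hence $\gamma_f(\rho)=\rho^{-n}\int f(x)\,\omega(x/\rho)\,dx$ is continuously differentiable, and
$$
\gamma_f'(1)=-\int_Bf\,\dvg(x\omega)\,dx.
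$$
In $B$, the function $\dvg(x\omega)$ is a positive multiple of
$$
(1-r^2)^{m-2}\big(n-(n+2m-2)r^2\big).
$$
It has zero integral and changes sign once, from plus to minus, at some $r_0\in(0,1)$. Replacing $f$ by $f-f(r_0)$ in the last integral, we see that $\gamma_f'(1)<0$.

Let $\delta$ be small, $\eps=\delta^{2n+1}$, and $\Omega_*=\Omega_{\eps,\delta}$. By (\ref{3.1}), (\ref{3.2}), and (\ref{3.10}),
\begin{equation}\label{3.14}
\alpha:=T(\Omega_*)-T(B)=\|\ell_1\|_{\Omega_*}^2\ge c\,\eps\delta^n.
\end{equation}
Define $R\in(1,1+\eps]$ by $T(B_R)=T(\Omega_*)$, and put
$$
g(x)=f(x/R),\qquad \gamma=\gamma_g(1)=\gamma_f(1/R).
$$

First, we estimate the compliance of $B_R$. For small $\eps$ and $1\le\rho\le R$, the signs of $\gamma_f(1)$ and $\gamma_f'(1)$ imply
$$
\gamma_g(\rho)^2=\gamma_f(\rho/R)^2\le\gamma^2-c(\rho-1).
$$
Also $\alpha=(R^{n+2m}-1)T(B)\le C(R-1)$. Hence (\ref{3.3}) gives
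\begin{equation}\label{3.15}
T_g(B_R)-T_g(B)\le\gamma^2\alpha-c\,\alpha^2.
\end{equation}

Now we estimate the compliance of $\Omega_*$. In the expansion (\ref{3.2}) of $\ell_g-\gamma\ell_1$, the term with $G_1$ cancels. By Proposition \ref{ball}, (\ref{3.10}), and (\ref{3.14}),
$$
|\langle\ell_1,\ell_g-\gamma\ell_1\rangle_{\Omega_*}|\le C|\langle G_1,G_2\rangle_{\Omega_*}|+C\eps^3\le C\eps^2\delta^{2n+1/2}\le C\delta^{1/2}\alpha^2.
$$
Therefore
\begin{equation}\label{3.16}
T_g(\Omega_*)-T_g(B)=\|\gamma\ell_1+(\ell_g-\gamma\ell_1)\|^2_{\Omega_*}\ge\gamma^2\alpha-C\delta^{1/2}\alpha^2.
\end{equation}
If $\delta$ is small enough, (\ref{3.15}) and (\ref{3.16}) show that $T_g(\Omega_*)>T_g(B_R)$. Thus the domain $\Omega_1=R^{-1}\Omega_*$ satisfies
$$
T(\Omega_1)=T(B),\qquad T_f(\Omega_1)>T_f(B).
$$
We may also assume that $B_{1-\eta/2}\subset\Omega_1\subset B_{1+\eta/2}$.

It remains to smooth the domain. Choose $\varphi\in C_0^\infty(\Omega_1)$ whose quotient in (\ref{1.4}) exceeds $T_f(B)$. There is $t_0>1$ with $t_0(1+\eta/2)\le1+\eta$ such that the same holds for $\varphi(\cdot/t)$ whenever $1\le t\le t_0$. Choose also $\varphi_1\in C_0^\infty(\Omega_1)$ with
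$$
\Big(\int\varphi_1\,dx\Big)^2>t_0^{-n-2m}\,T(B)\,\|\varphi_1\|^2.
$$
The second part of Proposition \ref{pockets} gives a diffeomorphic image $\Omega_2\subset\Omega_1$ of a ball that contains $\overline B_{1-\eta}$ and the supports of $\varphi$ and $\varphi_1$. Then $T(t\Omega_2)=T(B)$ for some $t\in[1,t_0]$, and $\Omega=t\Omega_2$ has all the required properties.
\end{proof}

\begin{Remark}
The restriction $m\ge2$ is essential in the bound for $e_g$. By (\ref{3.4}), the load acting inside the pockets contributes $O(\eps^{m+1})$ to (\ref{3.16}). For $m=1$ this is no longer negligible compared with the gain of order $\eps^2\delta^{2n}$.
\end{Remark}

\section{An application to eigenvalue problems}

Let $q^*=\frac{2n}{n-2m}$ if $n>2m$, and $q^*=\infty$ otherwise. For $1<q<q^*$, we define the Sobolev constant $\lambda_q$, and for $m=2$ the buckling load $\Lambda$:
$$
\lambda_q(\Omega)=\inf_{u\in H^m_0(\Omega)\setminus\{0\}}\frac{\|u\|^2}{\|u\|_{L^q}^2},\qquad
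\Lambda(\Omega)=\inf_{u\in H^2_0(\Omega)\setminus\{0\}}\frac{\int(\Delta u)^2dx}{\int|\nabla u|^2dx}.
$$
In this notation, $\lambda$ is the constant $\lambda_q$ with $q=2$.

\begin{Theorem}\label{eig}
Let $m\ge2$, $n\ge2$, $1<q<q^*$, and $\eta\in(0,1)$. Then there is a smooth domain $\Omega$, diffeomorphic to a ball, that satisfies (\ref{1.3}) and
$$
\lambda_q(\Omega)<\lambda_q(B).
$$
In particular, (\ref{1.2}) is false.
\end{Theorem}

\begin{proof}
By compactness of the embedding, $\lambda_q(B)$ is attained at a function $u$ with $\|u\|_{L^q}=1$. It solves $(-\Delta)^mu=\lambda_q(B)|u|^{q-2}u$, and it is bounded by the usual bootstrap, since $q<q^*$.

We use two known facts about the ball. The first is that the Dirichlet Green function of $(-\Delta)^m$ in $B$ is positive (T.~Boggio \cite{Bo}; see also \cite{GGS}). By duality, $|u|^{q-2}u$ maximizes the quadratic form of this Green function on the unit sphere of $L^{q'}(B)$, where $q'=q/(q-1)$. So $u$ does not change sign, and we may take $u>0$. The second fact is that a bounded positive solution $u\in H^m_0(B)$ of $(-\Delta)^mu=F(u)$, where $F$ is continuous and nondecreasing and $F(0)\ge0$, is radial and strictly decreasing in $|x|$ (E.~Berchio, F.~Gazzola, and T.~Weth \cite{BGW}).

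Thus $f=u^{q-1}$ satisfies the assumptions of Theorem \ref{main}, and $\|f\|_{L^{q'}}=1$. Let $\Omega$ be the domain given by that theorem. We use H\"older's inequality in $\Omega$ and the test function $u$ in $B$, and obtain
$$
\frac1{\lambda_q(\Omega)}\ge T_f(\Omega)>T_f(B)\ge\frac1{\lambda_q(B)}.\qedhere
$$
\end{proof}

\begin{Theorem}
Let $m=2$, $n\ge2$, and $\eta\in(0,1)$. Then there is a smooth domain $\Omega$, diffeomorphic to a ball, that satisfies (\ref{1.3}) and $\Lambda(\Omega)<\Lambda(B)$.
\end{Theorem}

\begin{proof}
Let $\beta$ be the first positive zero of $J_{n/2}$, and put $v(r)=r^{1-n/2}J_{n/2-1}(\beta r)$. The function $v$ is strictly decreasing on $(0,1)$. The value $\Lambda(B)=\beta^2$ is attained at $u=v(|x|)-v(1)>0$ (see, e.g., \cite{AL}).

Extend $u$ by zero and put $f=-\Delta u$. Then $f=\beta^2v$ in $B$, and
$$
\int_Bf\,(1-|x|^2)\,dx=2n\int_Bu\,dx>0.
$$
So Theorem \ref{main} applies. For every $\varphi\in H^2_0(\Omega)$ we have $\int f\varphi\,dx=\int\nabla u\cdot\nabla\varphi\,dx$ and $\|\varphi\|^2=\int(\Delta\varphi)^2dx$. Hence
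$$
\frac{\|\nabla u\|_{L^2}^2}{\Lambda(\Omega)}\ge T_f(\Omega)>T_f(B)\ge\frac{\|\nabla u\|_{L^2}^2}{\Lambda(B)}.\qedhere
$$
\end{proof}

\begin{Remark}
Our constructions do not give convex domains, and we do not know whether (\ref{1.2}) holds in that class when $m\ge2$. The infimum of the left-hand side of (\ref{1.2}) over all domains is not determined either. For $m=n=2$, Proposition \ref{pins} shows that it is less than $0.85$ times the value for the disk.
\end{Remark}

\end{document}
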